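\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\R}{{\bf R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{High frequency dispersion in the plane via the Born series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Moulin's high frequency dispersive estimates for the wave and Schr\"odinger groups of $-\Delta+V$ on $\R^2$. The class of potentials is unchanged, and both results follow from one multiplier bound, obtained by summing the Born series.
\end{abstract}

\section{Introduction and statement of results}

This note gives a short proof of the two theorems of Moulin \cite{M} on the time decay of $e^{it\sqrt G}$ and $e^{itG}$ at high frequency, where $G=-\Delta+V$ acts on $L^2(\R^2)$. The only hypothesis on the real-valued potential $V$ is
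\begin{equation}\label{K}
K:=\sup_{y\in\R^2}\int_{\R^2}\frac{|V(x)|}{|x-y|^{1/2}}\,dx<\infty .
\end{equation}
This condition allows local singularities, and it holds whenever $|V(x)|\le C\langle x\rangle^{-\delta}$ with $\delta>3/2$. We write $G_0=-\Delta$ and define $G$ as a form sum, which is justified by \eqref{form} below. Fix a smooth function $\chi_1$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_a(\sigma)=\chi_1(\sigma/a)$. All constants denoted by $C$ are independent of $V$, $a$ and $t$. We begin with the wave group.

\begin{Theorem}\label{wave}
Assume \eqref{K}, and let $a>0$ satisfy $a\ge(2K)^4$. For $\epsilon>0$, $2\le p<\infty$ and $t\ne0$,
\begin{align}
\big\|e^{it\sqrt G}G^{-3/4-\epsilon}\chi_a(G)\big\|_{L^1\to L^\infty}&\le C_\epsilon a^{-\epsilon}|t|^{-1/2},\label{W1}\\
\big\|e^{it\sqrt G}G^{-3\alpha/4}\chi_a(G)\big\|_{L^{p'}\to L^p}&\le C_p|t|^{-\alpha/2},\label{W2}
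\end{align}
where $p'$ is the exponent conjugate to $p$ and $\alpha=1-2/p$.
\end{Theorem}

This is Theorem 1.1 of \cite{M}, with the lower bound on $a$ made explicit. Cardoso, Cuevas and Vodev \cite{CCV} had earlier obtained \eqref{W1} under pointwise decay of order $\delta>3/2$. Estimates that include the low frequencies, under other hypotheses on $V$, can be found in the later papers of Green \cite{Gr} and Beceanu \cite{Be}.

For the Schr\"odinger group the statement is as follows.

\begin{Theorem}\label{schr}
Assume \eqref{K}, and let $a>0$ satisfy $a\ge(2K)^4$. For $t\ne0$,
\begin{equation}\label{S}
\big\|e^{itG}\chi_a(G)\big\|_{L^1\to L^\infty}\le C|t|^{-1}.
\end{equation}
\end{Theorem}

This is Theorem 1.2 of \cite{M}. Schlag \cite{Sch} had proved such a bound for every $a>0$, with a constant depending on $V$ and $a$, under pointwise decay of order $\delta>2$.

The only earlier proof under \eqref{K} known to us is that of \cite{M}. It combines $L^1$ bounds derived from the Helffer--Sj\"ostrand formula, weighted space-time estimates for the perturbed wave group, Duhamel's formula and several absorption arguments, and then expresses the Schr\"odinger group through the wave group. None of these steps is needed here.

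Our argument runs as follows. Rescaling the frequency $1/h$ to $1$ replaces $K$ by $Kh^{1/2}$, which is small at high frequency. The $n$-th term of the Born series is an integral over polygonal paths with $n+1$ edges. At frequency $\lambda$, an edge of length $r$ contributes $e^{i\lambda r}$ times an amplitude of size $O(r^{-1/2})$. For a fixed path of total length $L$, the integral in $\lambda$ has the required decay in $t$, at the price of a factor $(1+L)^{1/2}$. This factor uses up the amplitude of one edge. There remain $n$ factors $r^{-1/2}$ to integrate against $n$ copies of $V$, which is exactly what \eqref{K} permits.

The method of summing the Born series along paths, with the total length cancelling one edge, is due to Rodnianski and Schlag \cite[Section 2]{RS}, who treated small potentials in $\R^3$. Goldberg and Schlag \cite{GS} summed the series at high energy on the line. The closest argument in the plane is \cite[Section 2]{Sch}, which already contains the device of sharing the local singularity between the first two edges, used in Lemma \ref{paths}. There each Born term is bounded by stationary phase with a constant depending on its order, and a remainder is treated by the limiting absorption principle, which is where $\delta>2$ enters. From \cite{M} we keep the small parameter $Kh^{1/2}$ and the passage from frequency localized bounds to the theorems. What we add is Proposition \ref{main}. After localization in frequency, one integration by parts bounds every Born term summably, so there is no remainder and the two equations are handled together.

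\section{Proof of Theorem 1.1}

Throughout, $\psi$ denotes a smooth function supported in $[1,2]$. For a continuous real function $\phi$ on $[1,2]$, define
\[
M(\phi)=\sup_{s\in\R,\ 1\le\mu\le2}\ (1+|s|)^{-1/2}\left|\int_1^\mu e^{i\phi(\lambda)+is\lambda}\,d\lambda\right| .
\]
Both theorems are consequences of the next estimate.

\begin{prop}\label{main}
Assume \eqref{K}, and let $F(\sigma)=e^{i\phi(\sqrt\sigma)}\psi(\sigma)$, extended by zero outside $[1,2]$. If $h>0$ and $Kh^{1/2}\le1/2$, then
\begin{equation}\label{mult}
\big\|F(h^2G)-F(h^2G_0)\big\|_{L^1\to L^\infty}\le C_\psi Kh^{-3/2}M(\phi),
\end{equation}
with $C_\psi$ depending only on $\psi$.
\end{prop}

Let us first deduce Theorem \ref{wave}. We use the classical estimates for the free wave group in the plane (see \cite{Br} and \cite[Section 3]{GV}):
\begin{align}
\big\|e^{it\sqrt{G_0}}\psi(h^2G_0)\big\|_{L^1\to L^\infty}&\le C_\psi h^{-3/2}|t|^{-1/2},\qquad h>0,\label{free1}\\
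\big\|e^{it\sqrt{G_0}}G_0^{-3\alpha/4}\big\|_{L^{p'}\to L^p}&\le C_p|t|^{-\alpha/2},\qquad 2\le p<\infty.\label{free2}
\end{align}
The first is the usual stationary phase bound, and the second follows from it by interpolation and Littlewood--Paley theory. Note also that $\chi_a(G_0)$ is bounded on every $L^q$, uniformly in $a$, because $1-\chi_1(|\xi|^2)\in C_0^\infty(\R^2)$.

For $\tau,s\in\R$ and $1\le\mu\le2$ we have
\[
\left|\int_1^\mu e^{i(\tau+s)\lambda}d\lambda\right|\le\min\Big(1,\frac2{|\tau+s|}\Big)\le\frac{2}{(1+|\tau+s|)^{1/2}},
\]
and $|\tau|\le(1+|\tau+s|)(1+|s|)$. Hence $M(\phi)\le2|\tau|^{-1/2}$ when $\phi(\lambda)=\tau\lambda$. Take $\tau=t/h$. By \eqref{mult}, the operator
\[
\Phi(t;h)=e^{it\sqrt G}\psi(h^2G)-e^{it\sqrt{G_0}}\psi(h^2G_0)
\]
has norm at most $CKh^{-1}|t|^{-1/2}$ from $L^1$ to $L^\infty$. Its norm on $L^2$ is at most $2\sup|\psi|$, so the Riesz--Thorin theorem gives
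\begin{equation}\label{Phi}
\|\Phi(t;h)\|_{L^{p'}\to L^p}\le C\big(Kh^{-1}|t|^{-1/2}\big)^\alpha,\qquad 2\le p\le\infty,\quad Kh^{1/2}\le1/2 .
\end{equation}

For $\beta\ge0$, integration of $\partial_h\chi_1(h^2\sigma)$ yields
\begin{equation}\label{dec}
\sigma^{-\beta}\chi_a(\sigma)=2\int_0^{a^{-1/2}}\psi(h^2\sigma)\,h^{2\beta-1}\,dh,\qquad\psi(\sigma)=\sigma^{1-\beta}\chi_1'(\sigma).
\end{equation}
By the spectral theorem, this identity holds weakly on $L^2$ with $G$ or $G_0$ in place of $\sigma$. On the range of integration, $Kh^{1/2}\le Ka^{-1/4}\le1/2$.

Choose $\beta=3/4+\epsilon$. By \eqref{free1} and \eqref{Phi} with $p=\infty$, the left side of \eqref{W1} is at most
\[
C|t|^{-1/2}\int_0^{a^{-1/2}}(1+Kh^{1/2})\,h^{2\epsilon-1}\,dh\le C_\epsilon a^{-\epsilon}|t|^{-1/2}.
\]
The estimate \eqref{W2} is trivial for $p=2$. For $2<p<\infty$, choose $\beta=3\alpha/4$. By \eqref{free2} and \eqref{Phi}, the left side of \eqref{W2} is at most
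\[
C|t|^{-\alpha/2}\Big(1+K^\alpha\int_0^{a^{-1/2}}h^{\alpha/2-1}\,dh\Big)\le C\Big(1+\frac2\alpha\Big)|t|^{-\alpha/2}.
\]
Thus Theorem \ref{wave} is reduced to Proposition \ref{main}.

\bigskip

{\it Proof of Proposition \ref{main}.} For ${\rm Im}\,z>0$, the kernel of $R_0(z)=(G_0-z^2)^{-1}$ is $\frac i4H_0^{(1)}(zr)$, where $r=|x-y|$. By Hankel's integral formula \cite[\S\S6.12, 7.2]{W}, this kernel equals
\begin{equation}\label{w}
e^{izr}w(zr),\qquad w(\zeta)=\frac1{2\pi}\int_0^\infty e^{-u}u^{-1/2}(u-2i\zeta)^{-1/2}\,du .
\end{equation}
The function $w$ is holomorphic off the half-line $i(-\infty,0]$. Put $\rho(r)=\min(r^{-1/4},r^{-1/2})$, a decreasing function of $r>0$.

\begin{lemma}\label{amp}
If ${\rm Im}\,\zeta\ge0$ and $\zeta\ne0$, then $|w(\zeta)|+|\zeta w'(\zeta)|\le\rho(|\zeta|)$.
\end{lemma}

{\it Proof.} We have $|u-2i\zeta|\ge\max(u,2|\zeta|)$. So for $\theta=1/4$ and $\theta=1/2$, the integrand in \eqref{w} has modulus at most $e^{-u}u^{\theta-1}|\zeta|^{-\theta}$. Applying $\zeta\partial_\zeta$ multiplies it by $i\zeta/(u-2i\zeta)$, whose modulus is at most $1/2$. Therefore $|w|+|\zeta w'|\le\frac3{4\pi}\Gamma(\theta)|\zeta|^{-\theta}$, and $\Gamma(\theta)\le4$.
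\eproof

Let $v=|V|^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{K},
\[
\iint\frac{|f(x)|v(y)\cdot v(x)|g(y)|}{|x-y|^{1/2}}\,dx\,dy\le K\|f\|_{L^2}\|g\|_{L^2}.
\]
With Lemma \ref{amp} this gives
\begin{equation}\label{schur}
\|vR_0(z)v\|_{L^2\to L^2}\le K|z|^{-1/2},\qquad{\rm Im}\,z>0 .
\end{equation}
For $z=i\kappa$, a $TT^*$ argument turns \eqref{schur} into
\begin{equation}\label{form}
\|vf\|_{L^2}^2\le K\kappa^{-1/2}\big(\|\nabla f\|_{L^2}^2+\kappa^2\|f\|_{L^2}^2\big),\qquad f\in H^1,\quad\kappa>0 .
\end{equation}
(If $v$ is unbounded, argue with $\min(v,N)$ and let $N\to\infty$. The same truncation shows that $R_0(z)$ acts on $vL^2\subset H^{-1}$ through its kernel.) Thus $V$ is form bounded with relative bound zero, and $G$ is self-adjoint with form domain $H^1$.

The dilation $f\mapsto f(h\,\cdot)$ conjugates $h^2G$ to $-\Delta+h^2V(h\,\cdot)$, and the quantity \eqref{K} for the new potential equals $Kh^{1/2}$. This conjugation multiplies $L^1\to L^\infty$ norms by $h^2$. It is therefore enough to prove \eqref{mult} when
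\[
h=1,\qquad K\le1/2,
\]
and we assume this for the rest of the section.

Given $n\ge1$ and $x,y\in\R^2$, consider the paths $x=x_0,x_1,\dots,x_n,x_{n+1}=y$, and write
\[
r_j=|x_{j+1}-x_j|,\qquad L=r_0+\dots+r_n,\qquad d\nu_n=\prod_{j=1}^nV(x_j)\,dx_j .
\]

\begin{lemma}\label{paths}
For all $n\ge1$ and $x,y\in\R^2$,
\[
\int_{\R^{2n}}(1+L)^{1/2}\prod_{j=0}^n\rho(r_j)\,d|\nu_n|\le(n+2)K^n .
\]
\end{lemma}

{\it Proof.} For $0\le k\le n$ let $P_k=\prod_{j\ne k}r_j^{-1/2}$. Integrate $P_k$ first in $x_k,x_{k-1},\dots,x_1$ and then in $x_{k+1},\dots,x_n$. At each step the variable of integration occurs in only one of the remaining $r_j$, so \eqref{K} gives $\int P_k\,d|\nu_n|\le K^n$. Next,
\[
r_k^{1/2}\prod_{j=0}^n\rho(r_j)\le P_k,\qquad
\prod_{j=0}^n\rho(r_j)\le(P_0P_1)^{1/2}\le\frac{P_0+P_1}2 .
\]
In the second inequality we used $\rho(r)\le r^{-1/4}$ for $j=0,1$, and $\rho(r)\le r^{-1/2}$ for the other indices. Since $(1+L)^{1/2}\le1+\sum_kr_k^{1/2}$, the lemma follows.
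\eproof

For ${\rm Im}\,z\ge0$ and $|z|\ge1$, set
\begin{equation}\label{B}
B(z;x,y)=\sum_{n\ge1}(-1)^n\int_{\R^{2n}}e^{izL}\prod_{j=0}^nw(zr_j)\,d\nu_n .
\end{equation}
The integrand is dominated by $\prod_j\rho(r_j)$. By Lemma \ref{paths} the series converges absolutely, and $B$ is bounded in $(z,x,y)$ and continuous in $z$.

\begin{lemma}\label{born}
Let ${\rm Im}\,z>0$, $|z|\ge1$ and $z^2\notin\R$, and put $R(z)=(G-z^2)^{-1}$. Then $B(z;x,y)$ is the kernel of $R(z)-R_0(z)$.
\end{lemma}

{\it Proof.} Both resolvents map $H^{-1}$ to $H^1$, and $v$ maps $H^1$ to $L^2$ and $L^2$ to $H^{-1}$. Write $V=vUv$ with $U={\rm sgn}\,V$. Iteration of the identity $R=R_0-R_0VR$ gives
\[
R-R_0=\sum_{n=1}^N(-1)^nR_0(VR_0)^n+(-1)^{N+1}R_0v\,(UvR_0v)^N\,UvR .
\]
By \eqref{schur}, the last term is $O(2^{-N})$ as an operator on $L^2$, for fixed $z$. By \eqref{w} and Fubini's theorem, the kernel of $R_0(VR_0)^n$ is the $n$-th integral in \eqref{B}. Test against functions in $C_0^\infty(\R^2)$ and let $N\to\infty$.
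\eproof

Since $F$ is continuous with compact support, Stone's formula
\[
F(G)=\lim_{\eta\downarrow0}\frac1{2\pi i}\int F(\sigma)\big[(G-\sigma-i\eta)^{-1}-(G-\sigma+i\eta)^{-1}\big]\,d\sigma
\]
holds with no assumption on the spectrum, and likewise for $G_0$. For $\sigma=\lambda^2$ with $\lambda\ge1$, the square roots of $\sigma\pm i\eta$ in the upper half-plane have modulus at least $1$ and tend to $\pm\lambda$. By Lemma \ref{born} and dominated convergence, $F(G)-F(G_0)$ has the kernel
\begin{equation}\label{ker}
\frac1{\pi i}\int_1^2F(\lambda^2)\big[B(\lambda;x,y)-B(-\lambda;x,y)\big]\lambda\,d\lambda
=\frac1{\pi i}\sum_{n\ge1}(-1)^n\int_{\R^{2n}}(I_+-I_-)\,d\nu_n,
\end{equation}
where
\[
I_\pm=\int_1^2e^{i\phi(\lambda)\pm iL\lambda}\,b_\pm(\lambda)\,d\lambda,\qquad
b_\pm(\lambda)=\lambda\psi(\lambda^2)\prod_{j=0}^nw(\pm\lambda r_j).
\]
For $\lambda\ge1$, Lemma \ref{amp} shows that $w(\pm\lambda r)$ and its derivative in $\lambda$ are both bounded by $\rho(r)$. Hence $|b_\pm'|\le C_\psi(n+2)\prod_j\rho(r_j)$ on $[1,2]$. As $b_\pm(2)=0$, one integration by parts gives
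\[
|I_\pm|=\left|\int_1^2b_\pm'(\mu)\int_1^\mu e^{i\phi(\lambda)\pm iL\lambda}\,d\lambda\,d\mu\right|
\le C_\psi(n+2)M(\phi)(1+L)^{1/2}\prod_{j=0}^n\rho(r_j).
\]
By Lemma \ref{paths}, the kernel \eqref{ker} is therefore bounded, uniformly in $x$ and $y$, by
\[
C_\psi M(\phi)\sum_{n\ge1}(n+2)^2K^n\le C_\psi'KM(\phi).
\]
This is \eqref{mult} for $h=1$.
\eproof

\section{Proof of Theorem 1.2}

It remains to apply Proposition \ref{main} to a quadratic phase.

\begin{prop}\label{quad}
Assume \eqref{K}. If $h>0$, $Kh^{1/2}\le1/2$ and $t\ne0$, then
\begin{equation}\label{Psi}
\big\|e^{itG}\psi(h^2G)-e^{itG_0}\psi(h^2G_0)\big\|_{L^1\to L^\infty}\le C_\psi Kh^{1/2}|t|^{-1}.
\end{equation}
\end{prop}

Granting this, use \eqref{dec} with $\beta=0$ to obtain
\[
\big\|e^{itG}\chi_a(G)-e^{itG_0}\chi_a(G_0)\big\|_{L^1\to L^\infty}\le CK|t|^{-1}\int_0^{a^{-1/2}}h^{-1/2}\,dh\le C|t|^{-1}.
\]
The kernel of $e^{itG_0}$ has modulus $(4\pi|t|)^{-1}$, and $\chi_a(G_0)$ is bounded on $L^1$ uniformly in $a$. This proves \eqref{S}.

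\bigskip

{\it Proof of Proposition \ref{quad}.} We recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}. Let $g$ be real and smooth on an interval $J$, with $|g^{(k)}|\ge\Lambda>0$. If $k=2$, or if $k=1$ and $g'$ is monotone, then $|\int_Je^{ig}|\le C\Lambda^{-1/k}$ with an absolute constant $C$.

Apply this to $g(\lambda)=\tau\lambda^2+s\lambda$ on $J=[1,\mu]$, where $\tau\neq0$. If $|s|\le|\tau|$, then $|g'|\ge|\tau|$, and the integral is at most $C|\tau|^{-1}$. If $|s|\ge|\tau|$, we use $|g''|=2|\tau|$, and the integral is at most $C|\tau|^{-1/2}\le C|s|^{1/2}|\tau|^{-1}$. Hence $M(\phi)\le C|\tau|^{-1}$ when $\phi(\lambda)=\tau\lambda^2$. With $\tau=t/h^2$, the bound \eqref{mult} becomes \eqref{Psi}.
\eproof

\begin{thebibliography}{99}
\frenchspacing

\bibitem{Be} {\sc M. Beceanu}, {\em Decay estimates for the wave equation in two dimensions}, J. Differential Equations {\bf 260} (2016), 5378--5420; arXiv:1506.01832.

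\bibitem{Br} {\sc P. Brenner}, {\em On $L_p$--$L_{p'}$ estimates for the wave-equation}, Math. Z. {\bf 145} (1975), 251--254.

\bibitem{CCV} {\sc F. Cardoso, C. Cuevas and G. Vodev}, {\em Dispersive estimates of solutions to the wave equation with a potential in dimensions two and three}, Serdica Math. J. {\bf 31} (2005), 263--278.

\bibitem{GV} {\sc J. Ginibre and G. Velo}, {\em Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. {\bf 133} (1995), 50--68.

\bibitem{GS} {\sc M. Goldberg and W. Schlag}, {\em Dispersive estimates for Schr\"odinger operators in dimensions one and three}, Commun. Math. Phys. {\bf 251} (2004), 157--178.

\bibitem{Gr} {\sc W. R. Green}, {\em Time decay estimates for the wave equation with potential in dimension two}, J. Differential Equations {\bf 257} (2014), 868--919; arXiv:1307.2219.

\bibitem{M} {\sc S. Moulin}, {\em High frequency dispersive estimates in dimension two}, Ann. Henri Poincar\'e {\bf 10} (2009), 415--428; arXiv:0707.3664.

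\bibitem{RS} {\sc I. Rodnianski and W. Schlag}, {\em Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. {\bf 155} (2004), 451--513.

\bibitem{Sch} {\sc W. Schlag}, {\em Dispersive estimates for Schr\"odinger operators in dimension two}, Commun. Math. Phys. {\bf 257} (2005), 87--117.

\bibitem{St} {\sc E. M. Stein}, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{W} {\sc G. N. Watson}, {\em A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
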